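\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
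\newcommand{\ra}{\rangle}

\title{Ground state densities of renormalized many-body Hamiltonians\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every dimension every $N$-representable density, with no assumption of positivity or further regularity, is the ensemble ground state density of a Hamiltonian with a renormalized local potential. The same holds for all bounded continuous densities, and in two and three dimensions we deduce a Kohn--Sham theory for fermions in a white noise potential.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the following inverse problem. Let $X$ be $\R^d$ or $\T^d$, and let
\begin{equation}\label{eq:H}
H=\sum_{j=1}^N\big(-\Delta_j+v(x_j)\big)+\sum_{i<j}w(x_i-x_j)
\end{equation}
act on $N$ fermions with $q$ spin states. The repulsive interaction $w$ is fixed, the main example being $w(x)=1/|x|$. Given a function $\rho\ge0$ with integral $N$, one asks for a potential $v$ such that $\rho$ is the one-particle density of a ground state of $H$. Ground states are allowed to be mixed, which is necessary by examples of Levy and Lieb \cite{Levy,Lieb}.

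This is the $v$-representability problem. It goes back to Hohenberg and Kohn \cite[footnote 12]{HK}. The Kohn--Sham method \cite{KohnSham} assumes that it can be solved with $w=0$ whenever $\rho$ comes from an interacting ground state. The densities of states with finite kinetic energy, called $N$-representable, form the set
\[
\mathscr I_N=\Big\{\rho\ge0:\ \sqrt\rho\in H^1(X),\ \textstyle\int\rho=N\Big\},
\]
see \cite{Lieb}. In the formulation of \cite{Sutter}, the task is to find an explicit subset of $\mathscr I_N$, as large as possible, on which the problem is solved by a self-adjoint $H$.

One obstacle is already visible for a single particle. If $\rho=e^{2W}$, the potential has to be $\Delta W+|\nabla W|^2$ up to a constant. When $\rho$ has zeros or little regularity, this expression need not be a distribution. For $N\ge2$ there is a second obstacle: no formula is available, and $v$ has to be found as a Lagrange multiplier.

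Positive answers have been published for lattice systems \cite{CCR} and for a coarse-grained model \cite{Lam1}. In the continuum, Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz \cite{Sutter} represent every strictly positive $H^1$ density on the one-dimensional torus by a potential in $H^{-1}$; see also \cite{Corso}. Their proof rests on the embedding $H^1\subset L^\infty$. In higher dimensions there are results on approximate representability \cite{Garrigue}, and a local inversion theory for non-interacting particles near potentials with a Fermi gap \cite{Local}. It is also known that Lieb's class $L^{3/2}+L^\infty$ of potentials on $\R^3$ is too small \cite{EE}, even for the Kohn--Sham representation of a three-electron molecule \cite{OpenAI}. As noted in \cite{Cances}, this does not exclude a representation in a larger class.

We obtain such a class from the construction of the Anderson Hamiltonian by Gubinelli, Ugurcan and Zachhuber \cite{GUZ}. For white noise on $\T^3$ they write wave functions as $e^Wu^\flat$, following \cite{HL,DW}, with $W$ computed from the noise. The singular part of the potential is absorbed into a weight, the form domain becomes $e^WH^1$, and the operator is a resolvent limit of Schr\"odinger operators whose smooth potentials diverge. We run this construction backwards. We compute $W$ from the density, by $\rho=Ne^{2W}$, and look for
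\begin{equation}\label{eq:ansatz}
\Psi=e^{W(x_1)+\dots+W(x_N)}\,\Phi,\qquad v=\Delta W+|\nabla W|^2-V .
\end{equation}
The new unknown $V$ turns out to be a nonnegative function, and $W$ is never differentiated. The definition of a Hamiltonian through its ground state measure is older, see \cite{AHS}.

The first part of the paper constructs the operator belonging to \eqref{eq:ansatz}. Theorem~\ref{thm:resolvent} shows that it is a strong resolvent limit of operators \eqref{eq:H} with smooth potentials. Proposition~\ref{prop:form} gives the a priori bound on $V$ on which the rest depends.

The second part solves the inverse problem. Theorem~\ref{thm:main} constructs $V$ in every dimension, for a class of densities containing $\mathscr I_N$ and all bounded continuous densities. It also shows that $V$ is unique up to a constant if $\rho$ is irreducible. Thus, for renormalized potentials, the set asked for in \cite{Sutter} is all of $\mathscr I_N$. In particular every ground state of finite kinetic energy has a Kohn--Sham system (Corollary~\ref{cor:lieb}). Theorem~\ref{thm:bounded} shows that for $d=2,3$ the function $V$ is locally bounded wherever $\rho$ is positive and H\"older continuous, with any exponent. This covers fermions in white noise, and Theorem~\ref{thm:anderson} determines when their Kohn--Sham potential is the noise plus a bounded function.

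Several ingredients are borrowed. We treat the wave function as a Hilbert space valued function of one particle, which is Hunter's conditional amplitude \cite{Hunter}. When the potential is given in advance, the resulting formula for $V$ and its sign are known \cite{HO,LPS}. Our penalization is the Moreau--Yosida regularization of \cite{KETH}, in a weighted norm. The use of connectedness for uniqueness is in the spirit of \cite{Lam2}. Finally, the conditional amplitude solves an equation close to that of a stable harmonic map into a sphere. Such maps are regular in low dimensions \cite{SU}, and Karpukhin and Stern \cite{KS} and Vinokurov \cite{Vin} have used them to construct optimal potentials in eigenvalue problems. Since our weight is rough, we replace the Bochner formula of that theory by an inequality for finite differences.

Throughout, $N\ge2$ and $q\ge1$. The function $w:X\to[0,\infty]$ is even, measurable and bounded outside every neighbourhood of the origin. Hilbert spaces are separable, and $\la\cdot,\cdot\ra$ is the real part of the scalar product. A quadratic form and its real polarization are denoted by the same letter. We write $A\lesssim B$ for $A\le CB$. The Appendix collects standard facts about Sobolev spaces.

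\section{The renormalized Hamiltonian}

In this section we fix a density, define the operators associated with \eqref{eq:ansatz}, and prove the inequalities that are used in Section~\ref{sec:inverse}.

\subsection{Admissible densities and the exponential transform}

\begin{definition}\label{def:adm}
Let $\rho\ge0$ have integral $N$, and put $S=\{\rho>0\}$. We call $\rho$ \emph{admissible} if $w*\rho$ is bounded and there is $\zeta\in H^1_{\rm loc}(X)$ with $0\le\zeta\le\sqrt\rho$ and $\zeta>0$ a.e.\ on $S$.
\end{definition}

\begin{remark}\label{rem:adm}
Suppose that $w\le C(1-\Delta)$ as forms, which holds for $1/|x|$ when $d\ge2$. Then every $\rho\in\mathscr I_N$ is admissible: take $\zeta=\sqrt\rho$ and note that $w*\rho\le C\|\sqrt\rho\|_{H^1}^2$. If $w\in L^1_{\rm loc}$, every bounded lower semicontinuous density is admissible: take for $\zeta$ a series of small bump functions in the open set $S$.
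\end{remark}

Fix an admissible $\rho$. We may assume $\zeta\le1$. Let
\[
\mu=N^{-1}\rho\dd x=e^{2W}\dd x ,
\]
with $W=-\infty$ outside $S$. Multiplication by $e^{W(x_1)+\dots+W(x_n)}$ identifies
$\HH_n=L^2(\mu^{n};(\C^q)^{\otimes n})$ with $L^2(S^n;(\C^q)^{\otimes n})$. We write $\HH_n^a$ for the antisymmetric subspace.

\begin{lemma}\label{lem:grad}
For every Hilbert space $\KK$, the gradient on $C_c^\infty(X)\otimes\KK$ is closable in $L^2(\mu;\KK)$. If $H^1(\mu;\KK)$ denotes the domain of its closure, then $f\mapsto\zeta^2f$ is continuous from $H^1(\mu;\KK)$ to $W^{1,1}_{\rm loc}(X;\KK)$.
\end{lemma}

\begin{proof}
For smooth $f$ we have $\nabla(\zeta^2f)=\zeta^2\nabla f+2\zeta f\nabla\zeta$. Since $\zeta\le\sqrt\rho$, the two terms are bounded in $L^1_{\rm loc}$ by $\|\nabla f\|_{L^2(\mu)}$ and $\|f\|_{L^2(\mu)}$ respectively. If $f_k\to0$ and $\nabla f_k\to G$ in $L^2(\mu)$, it follows that $\zeta^2G=0$. Hence $G=0$ $\mu$-a.e. The same bounds give the continuity.
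\end{proof}

Let $\DD_n$ be the set of $\Phi\in\HH_n$ that belong to $H^1(\mu)$ in each variable and for which
\[
\fe_n(\Phi)=\int\Big(\sum_{j}|\nabla_j\Phi|^2+\sum_{i<j}w(x_i-x_j)|\Phi|^2\Big)\dd\mu^n
\]
is finite. This is a closed form, and $C_c^\infty$ is a core for it by Lemma~\ref{lem:core}.

\subsection{Self-adjointness and resolvent convergence}

\begin{definition}\label{def:H}
A real function $V\in L^1(\mu)$ is a \emph{remainder} if $\int|V||f|^2\dd\mu\lesssim\|f\|^2_{H^1(\mu)}$ and the form
\[
\fh(f)=\int\big(|\nabla f|^2-V|f|^2\big)\dd\mu,\qquad f\in H^1(\mu),
\]
is bounded below and closable in $L^2(\mu)$. In this case
\[
\fq_n(\Phi)=\fe_n(\Phi)-\sum_{j=1}^n\int V(x_j)|\Phi|^2\dd\mu^n,\qquad\Phi\in\DD_n,
\]
is a sum of closable semibounded forms, and is therefore closable. The \emph{renormalized Hamiltonian} $H(\rho,V)$ is the self-adjoint operator of the closure of $\fq_N$ on $\HH_N^a$. Through \eqref{eq:ansatz} we also regard it as an operator on antisymmetric functions in $L^2(S^N)$.
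\end{definition}

\begin{remark}
Suppose that $\psi=e^W\in H^1$, and let $\varphi=\psi f$ with $f\in C_c^\infty$. The identity $|\nabla\varphi|^2=\psi^2|\nabla f|^2+\nabla\psi\cdot\nabla(\psi|f|^2)$ gives
\[
\fh(f)=\int|\nabla\varphi|^2\dd x+\Big\la\Delta\psi,\frac{|\varphi|^2}{\psi}\Big\ra_{H^{-1},H^1}-\int V|\varphi|^2\dd x .
\]
This is the usual kinetic energy plus the energy of the local, spin-independent potential $v=\Delta\sqrt\rho/\sqrt\rho-V$. The particles are confined to $S$.
\end{remark}

The next result justifies the name for all admissible densities.

\begin{theorem}\label{thm:resolvent}
Let $V\ge0$ be a remainder and $H=H(\rho,V)$. There are $v_k\in C^\infty(X)$ for which the forms of \eqref{eq:H} are bounded below on $C_c^\infty$, and whose Friedrichs operators $H_k$ satisfy
\[
(H_k-i)^{-1}F\to(H-i)^{-1}F\quad\text{in }L^2(X^N)
\]
for every antisymmetric $F\in L^2(S^N)$.
\end{theorem}

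\begin{proof}
The forms defined by $\min(V,M)$ decrease to the closable form $\fq_N$ as $M\to\infty$. Hence their operators converge to $H$ in the strong resolvent sense \cite[Theorem VIII.3.11]{Kato}. A bounded $V$ is a bounded a.e.\ limit of functions in $C_c^\infty$, which again gives strong resolvent convergence. By a diagonal argument we may therefore assume $V\in C_c^\infty$.

Let $\kappa_k$ be the heat kernel at time $1/k$, and put
\[
\rho_k=\kappa_k*\rho,\qquad \mu_k=N^{-1}\rho_k\dd x,\qquad v_k=\Delta\sqrt{\rho_k}/\sqrt{\rho_k}-V .
\]
Let $\Omega_k^2$ and $\Omega^2$ be the densities of $\mu_k^N$ and $\mu^N$. Then $\Omega_k\to\Omega$ a.e.\ and in $L^2$. Choose $\lambda$ such that $U=\lambda+\sum w(x_i-x_j)-\sum V(x_j)\ge1$. The function $\Psi_k=\Omega_k\Phi_k=(H_k+\lambda)^{-1}F$ minimizes
\[
J_k(\Omega_k\Phi)=\int\big(|\nabla\Phi|^2+U|\Phi|^2\big)\dd\mu_k^N-2\la F,\Omega_k\Phi\ra ,
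\]
and $(H+\lambda)^{-1}F$ minimizes the corresponding functional $J$. We have $\rho_k\to\rho$ in $L^1$, and $w*\rho_k$ is uniformly bounded. Hence $J_k(\Omega_k\Theta)\to J(\Omega\Theta)$ for $\Theta\in C_c^\infty$, so that $\limsup\min J_k\le\min J$.

Put $\tilde\Phi_k=\kappa_k^{\otimes N}*\Phi_k$. Jensen's inequality gives
\[
\int|\nabla\tilde\Phi_k|^2\dd\mu^N\le\int|\nabla\Phi_k|^2\dd\mu_k^N,
\]
and the same without gradients. Along a subsequence, $\tilde\Phi_k\rightharpoonup\Phi$ in $H^1(\mu^N)$ and $\Psi_k\rightharpoonup\Psi$ in $L^2(U\dd x)$. For $\Theta\in C_c^\infty$,
\[
\int\la\tilde\Phi_k,\Theta\ra\dd\mu^N=\int\big\la\Psi_k,\ \Omega_k^{-1}\,\kappa_k^{\otimes N}*(\Omega^2\Theta)\big\ra\dd x .
\]
The last factor is bounded by $\|\Theta\|_\infty\Omega_k$ and tends to $\Omega\Theta$ a.e., hence in $L^2$. Thus $\Psi=\Omega\Phi$ on $S^N$. By lower semicontinuity,
\[
J(\Omega\Phi)+\int_{X^N\setminus S^N}U|\Psi|^2\dd x\le\liminf J_k(\Psi_k)\le\min J .
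\]
It follows that $\Psi=(H+\lambda)^{-1}F$ and that $\int U|\Psi_k|^2\to\int U|\Psi|^2$. So the whole sequence converges strongly. The convergence extends to polynomials in the resolvents, and then to their continuous functions.
\end{proof}

\subsection{Ground states and the conditional amplitude}

A \emph{state} is an operator $\Gamma=\sum_i t_i|\Phi_i\ra\la\Phi_i|\ge0$ of trace one on $\HH_N^a$. We identify it with the $\ell^2$-valued function $\Phi=(\sqrt{t_i}\,\Phi_i)_i$, and we evaluate forms by summing over $i$. It is a \emph{ground state} if its range consists of eigenvectors for the bottom of the spectrum.

Let $\KK=\C^q\otimes\HH^a_{N-1}\otimes\ell^2$, with norm $|\cdot|$, and let $\KK_1\subset\KK$ be the domain of $\fe_{N-1}$. The \emph{conditional amplitude} and the \emph{marginal} of $\Gamma$ are
\[
u(x)=\Phi(x,\cdot)\in\KK,\qquad m_\Gamma(x)=|u(x)|^2 .
\]
The one-particle density of $\Gamma$ is $\rho\,m_\Gamma$. The inverse problem thus asks for a ground state with $|u|=1$. Let $I_x$ be multiplication by $\sum_{j\ge2}w(x-x_j)$ on $\KK$, and put
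\[
\mathscr Z=\Big\{z\in H^1(\mu;\KK)\cap L^2(\mu;\KK_1):\ \int\la z,I_xz\ra\dd\mu<\infty\Big\}.
\]

\begin{lemma}\label{lem:EL}
Let $\Gamma$ be a ground state of $H(\rho,V)$ with energy $E$ and $\fe_N(\Gamma)<\infty$. Put $\fa(k)=\fq_{N-1}(k)-E|k|^2$ for $k\in\KK_1$. Then
\begin{equation}\label{eq:EL}
\int\big(\la\nabla u,\nabla z\ra+\fa(u,z)+\la I_xu,z\ra\big)\dd\mu=\int V\la u,z\ra\dd\mu,\qquad z\in\mathscr Z .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi$ is a minimizer, $\fq_N(\Phi,z)=E\la\Phi,z\ra$ for antisymmetric $z$. The form is invariant under permutations, so neither side changes when a general $z$ is antisymmetrized. Separating the terms that involve $x_1$ gives \eqref{eq:EL}.
\end{proof}

This proof only uses that $\Phi$ minimizes a permutation invariant form. We shall also apply it to forms that are not yet known to come from a remainder.

\subsection{Functional inequalities}

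The embedding of $H^1(\mu)$ in $L^2(\mu)$ need not be compact, even locally. A bound on the marginal restores compactness.

\begin{lemma}\label{lem:compact}
The functionals $\fe_N(\Gamma)$ and $\int m_\Gamma^2\dd\mu$ are lower semicontinuous in trace norm. For every $M$, the set of states on which their sum is at most $M$ is compact.
\end{lemma}

\begin{proof}
Lower semicontinuity holds because $\fe_N$ is closed and $\Gamma\mapsto m_\Gamma$ is continuous into $L^1(\mu)$.

Given $\eta>0$, choose a cube $Q$ and $\tau>0$ such that $G=\{x\in Q:\zeta^2\ge\tau,\ \rho\le1/\tau\}$ satisfies $\mu(G^c)\le\eta^4$. The function $F=\zeta^2u$ is bounded in $W^{1,1}(Q)$ by Lemma~\ref{lem:grad}, and in $L^4(Q)$ because $\zeta^8\le\rho$. Let $A_s$ denote averaging over a partition of $Q$ into cubes of side $s$. Poincar\'e's inequality and interpolation give $\|F-A_sF\|_{L^2(Q)}\le Cs^{1/3}$. Therefore
\[
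\|u-1_G\zeta^{-2}A_sF\|_{L^2(\mu)}\le M^{1/4}\eta+C\tau^{-3/2}s^{1/3}.
\]
The approximating function lies in $L\otimes\KK$, where $L\subset L^2(\mu)$ is finite dimensional and independent of $\Gamma$. Let $P$ be the projection onto $L$. By antisymmetry, $\operatorname{Tr}(1-P^{\otimes N})\Gamma\le N\|(1-P)u\|_{L^2(\mu)}^2$, which can be made uniformly small. This proves compactness.
\end{proof}

We next build trial states whose particles stay apart. Take $\chi\in C_c^\infty(-1,1)$ with $\sum_k\chi(t-k)^2=1$. Put $\chi_k(x)=\chi(x^1/\sigma-k)$, where $x^1$ is the first coordinate. Here $k\in\Z$, or on the torus $1/\sigma$ is an integer and $k$ is taken modulo $1/\sigma$. Since $\mu$ is absolutely continuous, we can fix $\sigma$ so small that
\[
p_k:=\int\chi_k^2\dd\mu\le\frac1{8N}\quad\text{for all }k .
\]
Let $K=\sup\sum_k|\nabla\chi_k|^2$ and $b=N^2\sup_{|x|\ge\sigma}w$. A set of indices is \emph{separated} if its elements are at mutual distance at least $3$. The corresponding supports are then at distance at least $\sigma$.

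\begin{lemma}[Systematic sampling \cite{Madow}]\label{lem:sampling}
Let $0\le\pi_k\le1/4$ and $\sum_k\pi_k=n\in\mathbb N$. There is a random separated set of $n$ indices that contains each $k$ with probability $\pi_k$.
\end{lemma}

\begin{proof}
Lay consecutive arcs of lengths $\pi_k$ on $\R/n\Z$. For uniformly distributed $t$, select the arcs containing one of $t+1,\dots,t+n$. Three consecutive arcs have total length less than one, so the selected set is separated.
\end{proof}

\begin{proposition}\label{prop:form}
\begin{enumerate}
\item There is a state $\Gamma_0$ with $m_{\Gamma_0}=1$ and $\fe_N(\Gamma_0)\le NK+b$.
\item Let $V\in L^1(\mu)$ satisfy $\int V\dd\mu=0$, and suppose that $\fq_N(\Phi)\ge0$ for all bounded antisymmetric $\Phi\in\DD_N$. Then, with $C_0=K+b+2N(2K+b)$,
\[
\int V|f|^2\dd\mu\le\int\big(|\nabla f|^2+C_0|f|^2\big)\dd\mu,\qquad f\in C_c^\infty .
\]
\end{enumerate}
\end{proposition}

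\begin{proof}
For $p_k>0$ put $\varphi_k=\chi_k/\sqrt{p_k}$, with a fixed spin. Indices with $p_k=0$ will never be selected. In a Slater determinant of orbitals with disjoint supports, densities and one-particle energies add. If the supports are $\sigma$ apart, the interaction energy is at most $b$. Averaging these determinants by Lemma~\ref{lem:sampling}, with $\pi_k=Np_k$, gives $\Gamma_0$.

For the second part let $e_j=\fh(\varphi_j)$. The series $\sum p_je_j$ converges absolutely, and its sum is at most $K$ because $\int V\dd\mu=0$. Fix $k$. Let $J$ be the set of indices at distance at most $2$ from $k$, so that $p_J:=\sum_{j\in J}p_j\le1/2$. Sampling with
\[
\pi_j=Np_j\frac{1+1_J(j)}{1+p_J}
\]
and using $\fq_N\ge0$ gives $\sum\pi_je_j\ge-b$. Hence $\sum_{j\in J}p_je_j\ge-K-b$, and so
\[
\sum_{j\notin J}p_je_j\le2K+b .
\]
Now let $f\in C_c^\infty$ be normalized and supported in $\operatorname{supp}\chi_k$. Sample $N-1$ orbitals with $\pi_j=(N-1)p_j1_{J^c}(j)/(1-p_J)$, and add $f$ as the last orbital. We obtain $\fh(f)\ge-b-2N(2K+b)$. For general $f$ the claim follows from the localization formula
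\begin{equation}\label{eq:IMS}
\fh(f)=\sum_k\fh(\chi_kf)-\int\sum_k|\nabla\chi_k|^2|f|^2\dd\mu .
\end{equation}
\end{proof}

\section{The inverse problem}\label{sec:inverse}

We first construct the remainder for an arbitrary admissible density. We then study its regularity in two and three dimensions and apply the result to the Anderson Hamiltonian.

\subsection{Existence and uniqueness in every dimension}

We call $\rho$ \emph{irreducible} if every indicator function in $H^1(\mu)$ is $\mu$-a.e.\ constant. This holds, for example, if $S$ is open and connected and $\rho$ is locally bounded away from zero on $S$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\rho$ be admissible. There are a remainder $V\ge0$ and a ground state $\Gamma$ of $H(\rho,V)$ that has density $\rho$ and satisfies $\fe_N(\Gamma)<\infty$. In the notation of Lemma~\ref{lem:EL}, we have $\fa\ge0$, $|u|=1$ and
\begin{equation}\label{eq:V}
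V=|\nabla u|^2+\fa(u)+\la u,I_xu\ra .
\end{equation}
If $\rho$ is irreducible, every other remainder that has a ground state of density $\rho$ and finite $\fe_N$ differs from $V$ by a constant.
\end{theorem}

The proof needs three lemmas. They solve a penalized problem, pass to the limit, and show that the limiting form is closable.

\begin{lemma}\label{lem:penal}
There is a constant $C_1$ with the following property. For each $\eps>0$ there are a state $\Gamma_\eps$, a bounded function $U_\eps\ge0$ and a number $E_\eps$ with $|E_\eps|\le C_1$, such that
\begin{gather}
\fe_N(\Gamma_\eps)+\frac N\eps\int(m_{\Gamma_\eps}-1)^2\dd\mu=E_\eps+N\int U_\eps\dd\mu\le C_1,\label{eq:p1}\\
\int U_\eps|f|^2\dd\mu\le\int\big(|\nabla f|^2+C_1|f|^2\big)\dd\mu,\qquad f\in H^1(\mu),\label{eq:p2}\\
\fe_n-\sum_{j=1}^nU_\eps(x_j)\ge E_\eps\quad\text{on }\HH_n^a,\qquad n=N-1,\ N.\label{eq:p3}
\end{gather}
\end{lemma}

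\begin{proof}
By Lemma~\ref{lem:compact}, the functional $\fe_N(\Gamma)+\frac N{2\eps}\int(m_\Gamma-1)^2\dd\mu$ has a minimizer $\Gamma_\eps$. Let $m$ be its marginal and $u$ its conditional amplitude. Put $V_\eps=(1-m)/\eps$. Then $V_\eps\in L^2(\mu)$, $V_\eps\le1/\eps$ and $\int V_\eps\dd\mu=0$. The forms $\fq_n^\eps=\fe_n-\sum V_\eps(x_j)$ are closed on their natural domains, with core $C_c^\infty$ by Lemma~\ref{lem:core}. Let $E_n^\eps$ be their infima over unit vectors of $\HH_n^a$.

For a normalized antisymmetric $\Theta\in C_c^\infty$, differentiate the functional along $(1-t)\Gamma_\eps+t|\Theta\ra\la\Theta|$ at $t=0$. This gives $\fq_N^\eps(\Theta)\ge\fq_N^\eps(\Gamma_\eps)$. Hence $\Gamma_\eps$ minimizes $\fq_N^\eps$, and
\[
0\le\fe_N(\Gamma_\eps)+\frac N\eps\int(m-1)^2\dd\mu=E_N^\eps\le\fq_N^\eps(\Gamma_0)\le NK+b .
\]
Proposition~\ref{prop:form} therefore applies to $V_\eps$. Since $w\ge0$, it yields $E^\eps_{N-1}\ge-(N-1)C_0$. So $\lambda_\eps=E_N^\eps-E_{N-1}^\eps$ is bounded above, uniformly in $\eps$. Put
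\[
U_\eps=V_\eps+\lambda_\eps=\frac{c-m}\eps,\qquad c=1+\eps\lambda_\eps,\qquad E_\eps=E_N^\eps-N\lambda_\eps .
\]
Then \eqref{eq:p3} holds by the choice of $\lambda_\eps$.

It remains to prove $U_\eps\ge0$. Equation \eqref{eq:EL} holds on the domain of $\fq_N^\eps$, with $U_\eps$ in place of $V$ and with the nonnegative form $\fq_{N-1}^\eps-E^\eps_{N-1}$ in place of $\fa$. Let $\theta$ be smooth and nondecreasing, zero on $(-\infty,c]$, positive on $(c,\infty)$ and eventually constant. For $z=\theta(m)u$ we have
\[
\la\nabla u,\nabla z\ra=\theta(m)|\nabla u|^2+2\theta'(m)|\la u,\nabla u\ra|^2\ge0 .
\]
The other terms on the left of \eqref{eq:EL} are also nonnegative. Thus $\int\theta(m)\,m\,(c-m)\dd\mu\ge0$, which forces $m\le\max(c,0)$. As $\int m\dd\mu=1$, we get $c\ge1$ and $m\le c$. Hence $\lambda_\eps\ge0$ and $0\le U_\eps\le c/\eps$. Since $\int U_\eps\dd\mu=\lambda_\eps$, the bounds above give \eqref{eq:p1}, \eqref{eq:p2} and the bound on $E_\eps$.
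\end{proof}

\begin{lemma}\label{lem:limit}
There are $0\le V\in L^1(\mu)$, $E\in\R$ and a state $\Gamma$ with $m_\Gamma=1$ and $\fe_N(\Gamma)<\infty$, such that
\begin{equation}\label{eq:stab}
\int V|f|^2\dd\mu\le\int\big(|\nabla f|^2+C_1|f|^2\big)\dd\mu,\qquad f\in H^1(\mu).
\end{equation}
Moreover $\fq_N\ge E$ and $\fq_{N-1}\ge E$ on antisymmetric functions, $\fq_N(\Gamma)=E$, and \eqref{eq:EL} and \eqref{eq:V} hold.
\end{lemma}

\begin{proof}
By \eqref{eq:p1} and Lemma~\ref{lem:compact}, along a sequence $\eps\to0$ we have $E_\eps\to E$ and $\Gamma_\eps\to\Gamma$ with $m_\Gamma=1$. By \eqref{eq:p2} and separability, we may also assume that
\[
\Lambda(F)=\lim_{\eps\to0}\int U_\eps F\dd\mu
\]
exists whenever $F=\la f,g\ra$ with $f,g\in H^1(\mu)$. Summing over components, the same is then true for Hilbert space valued $f$ and $g$.

Consequently the forms in \eqref{eq:p3} converge on $\DD_n$ to permutation invariant forms $\tilde\fq_n$. These are at least $E$ on antisymmetric functions. By \eqref{eq:p1} and lower semicontinuity,
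\[
\tilde\fq_N(\Gamma)=\fe_N(\Gamma)-N\Lambda(1)\le E .
\]
So $\Gamma$ minimizes $\tilde\fq_N$. The form $\fa=\tilde\fq_{N-1}-E$ is nonnegative and bounded on $\KK_1$. We repeat the proof of Lemma~\ref{lem:EL}, using dominated convergence in $x$ for the terms with $j\ge2$. This gives \eqref{eq:EL} with $\Lambda(\la u,z\ra)$ on the right.

Define $V$ by \eqref{eq:V}. Then $0\le V\in L^1(\mu)$. Since $|u|=1$, we have $\la u,\nabla u\ra=0$. Taking $z=fu$ therefore gives
\[
\Lambda(f)=\int Vf\dd\mu,\qquad f\in C_c^\infty .
\]
Now \eqref{eq:p2} gives \eqref{eq:stab} on $C_c^\infty$, and Fatou's lemma extends it to $H^1(\mu)$. The forms $\Lambda(\la f,g\ra)$ and $\int V\la f,g\ra\dd\mu$ are bounded on $H^1(\mu)$ and agree on a dense subspace. Hence they agree, also for vector valued functions, and $\tilde\fq_n=\fq_n$.
\end{proof}

The relative bound in \eqref{eq:stab} is exactly one, so the usual perturbation theorem for forms does not apply. We obtain closability from the equation for $u$.

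\begin{lemma}\label{lem:closable}
The function $V$ of Lemma~\ref{lem:limit} is a remainder.
\end{lemma}

\begin{proof}
The form $\fh_+=\fh+C_1\|\cdot\|^2_{L^2(\mu)}$ is nonnegative and bounded on $H^1(\mu)$. Let $f_k\in C_c^\infty$ be real, Cauchy for $\fh_+$, and convergent to zero in $L^2(\mu)$. We have to show that $\fh_+(f_k)\to0$.

\emph{Step 1.} Put $s_k=(1+f_k^2)^{1/2}$. Then
\[
\int|\nabla\operatorname{arsinh}f_k|^2\dd\mu=\int\big(|\nabla f_k|^2-|\nabla s_k|^2\big)\dd\mu=\fh_+(f_k)+\fh_+(1)-\fh_+(s_k)\le C .
\]
Thus $\operatorname{arsinh}f_k\rightharpoonup0$ in $H^1(\mu)$. Also $s_k\to1$ in $L^2(\mu)$, and $\nabla f_k=s_k\nabla\operatorname{arsinh}f_k$. It follows that
\begin{equation}\label{eq:weak}
\int F\cdot\nabla f_k\dd\mu\to0\quad\text{for every bounded vector field }F .
\end{equation}

\emph{Step 2.} Let $(e_i)$ be a real orthonormal basis of $\KK$ consisting of smooth compactly supported functions, and put $u_i=\la u,e_i\ra$. For real $g\in C_c^\infty$, the product rule and \eqref{eq:EL} with $z=gf_ke_i$ give
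\[
\fh(f_k,gu_i)=\int\nabla g\cdot\big(u_i\nabla f_k-f_k\nabla u_i\big)\dd\mu-\int gf_k\big(\fa(u,e_i)+\la I_xu,e_i\ra\big)\dd\mu .
\]
The first integral tends to zero by \eqref{eq:weak}. By the Cauchy--Schwarz inequality, \eqref{eq:V} and the boundedness of $w*\rho$, the last bracket is bounded by $C_i\sqrt V\in L^2(\mu)$. Hence $\fh_+(f_k,gu_i)\to0$.

\emph{Step 3.} The functions $gu_i$ span a dense subspace of $H^1(\mu)$. Indeed, let $f\in C_c^\infty$. By Lemma~\ref{lem:core}, $fu_i$ is an $H^1(\mu)$-limit of uniformly bounded $g_l\in C_c^\infty$, and then $g_lu_i\to fu_i^2$ in $H^1(\mu)$. Moreover $\sum_ifu_i^2=f$ in $H^1(\mu)$, because $\sum_i u_i^2=1$ and
\[
\Big|\nabla\sum_{i>n}u_i^2\Big|^2\le4\sum_{i>n}|\nabla u_i|^2 .
\]
Since $\fh_+(f_k)$ is bounded, we conclude that $\fh_+(f_k,f)\to0$ for all $f\in H^1(\mu)$. Finally, write $\fh_+(f_k)=\fh_+(f_k,f_k-f_l)+\fh_+(f_k,f_l)$, and let first $k$ and then $l$ tend to infinity.
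\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:limit} and \ref{lem:closable}, the operator $H(\rho,V)$ is defined. It is bounded below by $E$, and $\Gamma$ has energy $E$. This proves existence.

Let $(V',\Gamma')$ be another such pair. Using each state as a trial state for the other operator gives $\fe_N(\Gamma)=\fe_N(\Gamma')$. So $\Gamma$ is also a ground state for $V'$. Put $f=V-V'$. Subtracting the two weak eigenvalue equations gives $\sum_jf(x_j)\Phi=c\,\Phi$ a.e., for some $c\in\R$.

In other words, for $\mu$-a.e.\ $x$ the unit vector $u(x)$ is an eigenvector, with eigenvalue $f(x)$, of the self-adjoint operator $c-\sum_{j\ge2}f(x_j)$ on $\KK$. This operator has countably many eigenvalues $\lambda$. If $\Pi_\lambda$ are its eigenprojections, then
\[
1_{\{f=\lambda\}}=|\Pi_\lambda u|^2\in H^1(\mu).
\]
For irreducible $\rho$ it follows that $f$ is constant.
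\end{proof}

\begin{corollary}\label{cor:lieb}
Let $d\ge1$ and $w\le C(1-\Delta)$. The densities of the ground states with finite kinetic energy of renormalized Hamiltonians form exactly the set $\mathscr I_N$. In particular, the density of any $N$-fermion state with finite kinetic energy is a ground state density of a non-interacting renormalized Hamiltonian.
\end{corollary}

\begin{proof}
Finite kinetic energy implies $\sqrt\rho\in H^1$ by \cite{HO,Lieb}. Conversely, Theorem~\ref{thm:main} applies to every $\rho\in\mathscr I_N$ by Remark~\ref{rem:adm}. Approximating $u$ by uniformly bounded smooth functions shows that $e^Wu\in H^1(X;\KK)$. Thus the wave function $\Psi$ in \eqref{eq:ansatz} has finite kinetic energy. For the last statement take $w=0$.
\end{proof}

\begin{remark}
The corollary applies to the molecule of \cite{OpenAI}. There is no contradiction, since $v$ is not claimed to lie in $L^{3/2}+L^\infty$.
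\end{remark}

\subsection{H\"older densities in two and three dimensions}

In this subsection $d\in\{2,3\}$ and $w\in L^p_{\rm loc}$ for some $p>d/2$.

\begin{theorem}\label{thm:bounded}
Let $\rho$ be admissible and let $V$ be given by Theorem~\ref{thm:main}. Then $V$ is locally bounded on every open set on which $\rho$ is positive and locally H\"older continuous. If $\rho>0$ everywhere and
\[
|W(x)-W(y)|\le L|x-y|^\alpha\quad\text{whenever }|x-y|\le1,
\]
for some $L$ and $\alpha\in(0,1]$, then $V\in L^\infty(X)$.
\end{theorem}

We work in a ball $B_R(x_0)$, $R\le1/4$, on which $W$ is finite and has $\alpha$-H\"older seminorm at most $L$. Put $\gamma=\min(\alpha,2-d/p)$. In a ball of radius $r$ centred at $y$, we divide \eqref{eq:EL} and \eqref{eq:stab} by $e^{2W(y)}$. This replaces $\mu$ by $\omega\dd x$, where
\begin{equation}\label{eq:omega}
|\omega-1|\lesssim r^\gamma .
\end{equation}
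For this reason the constants and radii below depend on $R$, $\alpha$ and $L$, but not on $x_0$. Applying Lemma~\ref{lem:local}(1) for fixed $x_2,\dots,x_N$ gives
\begin{equation}\label{eq:I}
\int_{B_r}\la z,I_xz\ra\dd x\lesssim r^\gamma\int_{B_r}\big(|\nabla z|^2+r^{-2}|z|^2\big)\dd x,\qquad z\in H^1(B_r;\KK).
\end{equation}

The first lemma improves the scale invariant bound on $V$ by a small power.

\begin{lemma}\label{lem:morrey}
Let $\beta=\gamma/(8+4\gamma)$. For $y\in B_{R/4}(x_0)$ and small $s$,
\begin{equation}\label{eq:morrey}
\int_{B_s(y)}|V|\dd x\lesssim s^{d-2+\beta}.
\end{equation}
\end{lemma}

\begin{proof}
All balls are centred at a point $y\in B_{R/2}(x_0)$, we take $r\le R/8$, and integrals are with respect to $\dd x$.

\emph{Step 1: freezing the weight.} A cutoff function in \eqref{eq:stab} gives
\begin{equation}\label{eq:scale}
\int_{B_{2r}}V\lesssim r^{d-2}.
\end{equation}
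By \eqref{eq:V}, this also bounds the integrals of $|\nabla u|^2$ and $\fa(u)$. Let $z$ be $\KK$-valued and $f$ real, both supported in $B_{2r}$. Assume $|z|,|f|\le2$ and $\int(|\nabla z|^2+\fa(z)+|\nabla f|^2)\lesssim r^{d-2}$. By \eqref{eq:omega}, \eqref{eq:I} and \eqref{eq:scale}, the relations \eqref{eq:EL} and \eqref{eq:stab} become
\begin{align}
\int\big(\la\nabla u,\nabla z\ra+\fa(u,z)-V\la u,z\ra\big)&=O(r^{d-2+\gamma}),\label{eq:fEL}\\
\int Vf^2&\le\int|\nabla f|^2+O(r^{d-2+\gamma}).\label{eq:fstab}
\end{align}

\emph{Step 2: finite differences.} For $|h|\le r$ put
\[
u_\pm=u(\cdot\pm h/2),\qquad V_\pm=V(\cdot\pm h/2),\qquad\delta_h=u_+-u_-,\qquad\phi_h=|\delta_h| .
\]
Let $\eta\in C_c^\infty(B_r)$ equal $1$ on $B_{r/2}$, with $0\le\eta\le1$ and $|\nabla\eta|\lesssim1/r$. Test the two translates of \eqref{eq:fEL} with $\eta^2\delta_h$ and subtract. Since $|u_\pm|=1$, we have $\la u_\pm,\delta_h\ra=\pm\phi_h^2/2$. Hence
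\[
\int\Big(\eta^2|\nabla\delta_h|^2+2\eta\phi_h\nabla\eta\cdot\nabla\phi_h+\eta^2\fa(\delta_h)\Big)=\int\frac{V_++V_-}2\,(\eta\phi_h)^2+O(r^{d-2+\gamma}).
\]
By the two translates of \eqref{eq:fstab}, the right side is at most $\int|\nabla(\eta\phi_h)|^2+O(r^{d-2+\gamma})$. The mixed terms cancel, and $\int_{B_r}\phi_h^2\lesssim|h|^2r^{d-2}$ by \eqref{eq:scale}. We obtain
\begin{equation}\label{eq:defect}
\int_{B_{r/2}}\Big(|\nabla\delta_h|^2-|\nabla\phi_h|^2+\fa(\delta_h)\Big)\lesssim r^{d-2}\Big(\frac{|h|^2}{r^2}+r^\gamma\Big).
\end{equation}
Here we used that $|\nabla\delta_h|^2-|\nabla\phi_h|^2$ and $\fa(\delta_h)$ are both nonnegative.

\emph{Step 3: continuity of $u$.} The vector $u_++u_-$ is orthogonal to $\delta_h$ and has norm at most $2$. Where $\delta_h\ne0$, Bessel's inequality gives
\[
|\partial_i\delta_h|^2\ge|\partial_i\phi_h|^2+\tfrac14\la\partial_i\delta_h,u_++u_-\ra^2 .
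\]
On $\{\delta_h=0\}$ all terms vanish a.e. The map $h\mapsto\phi_h^2=2-2\la u_+,u_-\ra$ is $C^1$ with values in $L^1(B_{r/2})$. Using $\la u,\nabla u\ra=0$, we find
\[
\partial_{h_i}\phi_h^2=-\la\partial_iu_+,u_-\ra+\la u_+,\partial_iu_-\ra=-\la\partial_i\delta_h,u_++u_-\ra .
\]
So \eqref{eq:defect} bounds $\int_{B_{r/2}}|\nabla_h\phi_h^2|^2$. Integrating along the segment from $0$ to $h$ yields
\[
\int_{B_{r/2}}\phi_h^4\lesssim|h|^2r^{d-2}\Big(\frac{|h|^2}{r^2}+r^\gamma\Big).
\]
Given a small $s$, define $r$ and $\theta$ by $\theta=r^{\gamma/2}$ and $s=\theta r$. Then $\theta=s^{4\beta}$. Integration over $|h|\le2s$ gives
\[
s^{-2d}\int_{B_s}\int_{B_s}|u(x)-u(x')|^4\dd x\dd x'\lesssim\theta^{4-d}\le s^{4\beta},
\]
where we used $d\le3$. By Lemma~\ref{lem:local}(3), $u$ is $\beta$-H\"older continuous on $B_{R/3}(x_0)$.

\emph{Step 4: the term $\fa(u)$.} Let $t=\theta^{3/4}r$, so that $s\le t\le r/4$ for small $s$. We have
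\[
\fa(u(x))\le2\,\fa(u(x+h))+2\,\fa(\delta_h(x+h/2)).
\]
Integrate over $x\in B_s$ and average over $|h|\le t$. By \eqref{eq:scale} at scale $t$ and by \eqref{eq:defect},
\[
\int_{B_s}\fa(u)\lesssim(s/t)^d\,t^{d-2}+r^{d-2}\theta^{3/2}=s^{d-2}\big(\theta^{1/2}+\theta^{7/2-d}\big)\lesssim s^{d-2+2\beta}.
\]

\emph{Step 5: the gradient.} Now let $y\in B_{R/4}(x_0)$, and let $\bar u$ be the mean of $u$ over $B_s$. Then $|u-\bar u|\lesssim s^\beta$ on $B_s$. By Jensen's inequality, $\int_{B_s}\fa(\bar u)\le\int_{B_s}\fa(u)$. Use \eqref{eq:fEL} at scale $s$ with $z=\eta^2(u-\bar u)$, where $\eta$ is the cutoff for $B_s$. This gives
\[
\int_{B_{s/2}}|\nabla u|^2\lesssim s^\beta\int_{B_s}\big(s^{-1}|\nabla u|+V\big)+\int_{B_s}\fa(u)+s^{d-2+\gamma}\lesssim s^{d-2+\beta}.
\]
Finally $\int_{B_s}\la u,I_xu\ra\lesssim s^{d-2+\gamma}$ by \eqref{eq:I} and \eqref{eq:scale}. These are the three terms of \eqref{eq:V}.
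\end{proof}

The second lemma is linear and does not require $|u|=1$. We write
\[
\fa_1=\fa+|\cdot|^2,\qquad\la Dz,Dz'\ra=\la\nabla z,\nabla z'\ra+\fa_1(z,z'),\qquad|Dz|^2=\la Dz,Dz\ra .
\]

\begin{lemma}\label{lem:lip}
In the situation of Lemma~\ref{lem:EL}, assume that $\fa\ge0$. Assume also that near $x_0$ the bound \eqref{eq:morrey} holds and $|V||u|^2\lesssim|Du|^2+\la u,I_xu\ra$. Then there is $r_1>0$ such that, for a.e.\ $x\in B_{r_1}(x_0)$,
\[
|Du(x)|^2+\la u(x),I_xu(x)\ra\lesssim r_1^{-d}\int_{B_{r_1}(x)}|Du|^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(2), on small balls near $x_0$ we have
\begin{equation}\label{eq:small}
\int(|V|+1)|f|^2\dd x\lesssim r^\beta\int|\nabla f|^2\dd x,\qquad f\in H_0^1(B_r).
\end{equation}
Choose $r_1$ so small that $\fh(f)\ge\frac12\int|\nabla f|^2\dd\mu$ for $f$ supported in $B_{3r_1}(x_0)$. Let $\chi_1^2+\chi_2^2=1$ be a smooth partition, with $\chi_1$ supported in this ball and equal to $1$ on $B_{2r_1}(x_0)$. For $x\in B_{r_1}(x_0)$ and $f\in H^1(\mu)$, Lemma~\ref{lem:local}(1) gives
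\[
\int w(x-\cdot)|f|^2\dd\mu\lesssim\int\big(|\nabla(\chi_1f)|^2+|f|^2\big)\dd\mu\lesssim\fh(f)+C\int|f|^2\dd\mu .
\]
The second inequality follows from \eqref{eq:IMS} and the lower bound on $\fh(\chi_2f)$. Applying this in each of the variables $x_2,\dots,x_N$ and using $w\ge0$, we get
\begin{equation}\label{eq:IA}
\la k,I_xk\ra\lesssim\fa_1(k),\qquad k\in\KK_1,\quad x\in B_{r_1}(x_0).
\end{equation}
After halving $r_1$, we therefore have $|V||u|^2+\la u,I_xu\ra\lesssim|Du|^2$ on $B_{2r_1}(x_0)$.

Let $B_r$ be a ball with centre in $B_{r_1}(x_0)$ and $r\le r_1$. Let $\KK_\fa$ be the domain of the closure of $\fa$, and put $Y=H^1_0(B_r;\KK)\cap L^2(B_r;\KK_\fa)$. This is a Hilbert space with norm $\|Dy\|$, where $\|\cdot\|$ is the norm of $L^2(B_r)$. Products of Dirichlet eigenfunctions of $B_r$ with elements of $\KK_1$ span a dense subspace of $Y$. By \eqref{eq:I} and \eqref{eq:small}, equation \eqref{eq:EL} therefore extends to test functions in $Y$.

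Write $u=z+y$, where $y\in Y$ and $\int_{B_r}\la Dz,Dy'\ra\dd x=0$ for all $y'\in Y$. Then $\|Dz\|\le\|Du\|$. Moreover, by \eqref{eq:EL}, \eqref{eq:omega}, \eqref{eq:I} and \eqref{eq:small},
\[
\|Dy\|^2=\int(1-\omega)\la Du,Dy\ra+\int\omega\big((V+1)\la u,y\ra-\la I_xu,y\ra\big)\lesssim r^{\beta/2}\|Du\|\,\|Dy\| .
\]

The function $|Dz|^2$ is subharmonic. To see this we may mollify $z$ in $x$. Then $z$ is smooth with values in $\KK_\fa$, and $\la\Delta z,k\ra=\fa_1(z,k)$ for all $k\in\KK_\fa$. Hence
\[
\tfrac12\Delta|\nabla z|^2\ge\sum_i\la\Delta\partial_iz,\partial_iz\ra=\sum_i\fa_1(\partial_iz)\ge0,\qquad
\tfrac12\Delta\,\fa_1(z)\ge\fa_1(z,\Delta z)=|\Delta z|^2\ge0 .
\]

Let $M(r)^2$ be the mean of $|Du|^2$ over $B_r$. The mean of $|Dz|^2$ over $B_{r/2}$ is at most its mean over $B_r$. The triangle inequality then gives
\[
M(r/2)\le(1+Cr^{\beta/2})\,M(r).
\]
The product of these factors over $r=2^{-j}r_1$ is finite. The claim follows from Lebesgue's differentiation theorem and \eqref{eq:IA}.
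\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemma~\ref{lem:morrey} and \eqref{eq:V}, Lemma~\ref{lem:lip} applies. Together with \eqref{eq:scale} it gives $V\lesssim r_1^{-2}$ on $B_{r_1}(x_0)$. The constants do not depend on $x_0$, so both assertions follow.
\end{proof}

\begin{remark}
Under the global hypothesis of Theorem~\ref{thm:bounded}, the potential for $N$ interacting particles differs from the one-particle potential $\Delta\sqrt\rho/\sqrt\rho$ by a bounded function. Near zeros of $\rho$, and for $d\ge4$, we prove no bound on $V$ beyond \eqref{eq:stab}.
\end{remark}

\subsection{The Kohn--Sham potential for the Anderson Hamiltonian}

Let $X=\T^d$ with $d\in\{2,3\}$, and let $w\in L^p$ with $p>d/2$. Let $h_\xi$ be the renormalized Anderson Hamiltonian with white noise $\xi$, with the sign for which it is bounded below. We use the following description, from \cite[Section 2.2]{GUZ} for $d=3$ and from \cite[Section 2]{MO} for $d=2$. Almost surely there are a H\"older function $Y$ and a distribution $Z$ of H\"older--Besov regularity larger than $-1$ such that the form of $h_\xi$ has domain $e^YH^1$ and is given by
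\begin{equation}\label{eq:anderson}
e^Yf\longmapsto\fb(f)=\int e^{2Y}|\nabla f|^2\dd x-\la Z,|f|^2\ra .
\end{equation}
We fix such a realization.

\begin{theorem}\label{thm:anderson}
Let $\rho$ be the density of a ground state of $\sum_j(h_\xi)_j+\sum_{i<j}w(x_i-x_j)$. Then $\rho$ is H\"older continuous, and the following are equivalent.
\begin{enumerate}
\item The density $\rho$ has no zeros.
\item There is $U\in L^\infty(\T^d)$ such that $\rho$ is the density of a ground state of $\sum_j(h_\xi+U)_j$.
\end{enumerate}
In that case $U$ is unique up to a constant.
\end{theorem}

\begin{proof}
Write $Z=\operatorname{div}F+c$ with a bounded vector field $F$ and a constant $c$. Then $\fb+C\|\cdot\|_{L^2}^2$ is equivalent to the square of the $H^1$ norm. Let $e^Yg$ be an eigenfunction for the lowest eigenvalue $\lambda_0$. Since $\fb(|g|)=\fb(g)$ for real $g$, we may take $g\ge0$. It solves a uniformly elliptic equation in divergence form with bounded coefficients. By the De Giorgi--Nash theorem and Harnack's inequality \cite[Theorems 8.20 and 8.24]{GT}, $g$ is H\"older continuous and strictly positive. Testing its equation with $g|f|^2$ gives
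\[
\fb(gf)-\lambda_0\int e^{2Y}g^2|f|^2\dd x=\int e^{2Y}g^2|\nabla f|^2\dd x,\qquad f\in C^\infty .
\]
So multiplication by $g$ maps $H^1$ isomorphically onto a closed subspace of $H^1$. This subspace contains $C^\infty$, because $1/g\in H^1$, and is therefore all of $H^1$. Hence $h_\xi-\lambda_0$ is the one-particle operator of Definition~\ref{def:H} with $V=0$ and weight $\mu_0=e^{2Y}g^2\dd x$, which we normalize to a probability measure.

Let $u$ be the conditional amplitude of the given ground state with respect to $\mu_0$, and put $m=|u|^2$. A constant $V$ does not change the ground states, and we choose it so large that $\fa\ge0$. By Lemma~\ref{lem:lip}, $|Du|^2$ and $\la u,I_xu\ra$ are bounded. Thus $m$ is Lipschitz and $\rho=Ne^{2Y}g^2m$ is H\"older continuous. Let $\Delta_0$ be the weighted Laplacian of $\mu_0$. Taking $z=fu$ in \eqref{eq:EL} gives
\[
\tfrac12\Delta_0m=|\nabla u|^2+\fa(u)+\la u,I_xu\ra-Vm\in L^\infty .
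\]

Suppose that $\rho$ has no zeros. Then $n=\sqrt m$ is positive and Lipschitz, and $\Delta_0n$ is bounded. The measure associated with $\rho$ is $\mu=n^2\mu_0$, and
\[
\int|\nabla f|^2\dd\mu=\int\Big(|\nabla(nf)|^2+\frac{\Delta_0n}{n}\,|nf|^2\Big)\dd\mu_0,\qquad f\in H^1 .
\]
So, up to a constant, $h_\xi+U$ is the one-particle operator with weight $\mu$ and remainder $\Delta_0n/n-U$. Theorems~\ref{thm:main} and \ref{thm:bounded}, applied with $w=0$, now give a bounded $U$ and its uniqueness.

Conversely, let $U$ be bounded. The argument of the first paragraph shows that $h_\xi+U$ has a simple lowest eigenvalue, with a continuous and strictly positive normalized eigenfunction $\varphi_1$. If $N\ge q$, every non-interacting ground state fills the level $\varphi_1\otimes\C^q$. If $N<q$, all its particles lie in this level. In both cases its density is at least $\varphi_1^2>0$.
\end{proof}

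\appendix
\section{Sobolev spaces and local estimates}

Bounded Lipschitz functions belong to $H^1(\mu)$, as one sees by cutting off and mollifying. By approximation, the chain rule holds in $H^1(\mu;\KK)$ for $C^1$ maps with bounded derivative, and the product rule holds for bounded factors. Where $W$ is locally bounded, $H^1(\mu)$ agrees locally with the usual Sobolev space.

\begin{lemma}\label{lem:core}
Every bounded element of $H^1(\mu;\KK)$ is the limit, in $H^1(\mu;\KK)$ and a.e., of a uniformly bounded sequence in $C_c^\infty\otimes\KK$. If $0\le U\in L^1(\mu^n)$, then $C_c^\infty$ is a core for $\int\big(\sum_j|\nabla_j\Phi|^2+U|\Phi|^2\big)\dd\mu^n$ on its natural domain.
\end{lemma}

\begin{proof}
For the first claim, compose an approximating sequence with a smooth radial truncation that is the identity on a large ball. For $U=0$ the form belongs to a sum of $n$ copies of $\nabla^*\nabla$ acting on different factors, so tensor products of $C_c^\infty$ functions span a core. For general $U$, smooth truncation shows that bounded functions form a core. A bounded function can be approximated as in the first claim, and the term with $U$ then converges by dominated convergence.
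\end{proof}

\begin{lemma}\label{lem:local}
Let $d\in\{2,3\}$ and $0<\beta<1$. The following statements hold for Hilbert space valued $f$.
\begin{enumerate}
\item If $p>d/2$ and $f\in H^1(B_r)$, then
\[
\int_{B_r}|U||f|^2\lesssim r^{2-d/p}\|U\|_{L^p(B_r)}\int_{B_r}\big(|\nabla f|^2+r^{-2}|f|^2\big).
\]
\item If $\int_{B_s(y)}|V|\le Ms^{d-2+\beta}$ for all $y\in B_r$ and $s\le2r$, then
\[
\int|V||f|^2\lesssim Mr^\beta\int|\nabla f|^2,\qquad f\in H^1_0(B_r).
\]
\item If the mean of $|f(x)-f(x')|$ over $B_s\times B_s$ is at most $Ms^\beta$ for all small balls $B_s$ in an open set, then $f$ is locally $\beta$-H\"older continuous there, with constant $CM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from the inequalities of H\"older and Sobolev, and scaling. For the second, $|f(x)|\lesssim\int|x-y|^{1-d}|\nabla f(y)|\dd y$. By the Cauchy--Schwarz inequality,
\[
|f(x)|^2\lesssim r^{\beta/2}\int|x-y|^{2-d-\beta/2}|\nabla f(y)|^2\dd y .
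\]
A dyadic decomposition gives $\int_{B_r}|V(x)||x-y|^{2-d-\beta/2}\dd x\lesssim Mr^{\beta/2}$, and the claim follows. The third claim is Campanato's criterion \cite{Camp}, applied to $\la f,e\ra$ for a countable dense set of unit vectors $e$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHS} S. Albeverio, R. H{\o}egh-Krohn and L. Streit. Energy forms, Hamiltonians, and distorted Brownian paths. \emph{J. Math. Phys.} 18 (1977).

\bibitem{Camp} S. Campanato. Propriet\`a di h\"olderianit\`a di alcune classi di funzioni. \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).

\bibitem{Cances} \'E. Canc\`es, T. Duez, J. van Gog, A. B. Lauritsen, M. Lewin, J. Oldenburg and J. Toulouse. Variational and geometric time-dependent density-functional theory of electronic systems. arXiv:2611.21431.

\bibitem{CCR} J. T. Chayes, L. Chayes and M. B. Ruskai. Density functional approach to quantum lattice systems. \emph{J. Stat. Phys.} 38 (1985).

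\bibitem{Corso} T. Carvalho Corso. $v$-representability and Hohenberg--Kohn theorem for non-interacting Schr\"odinger operators with distributional potentials in the one-dimensional torus. \emph{J. Phys. A} 58 (2025).

\bibitem{DW} A. Debussche and H. Weber. The Schr\"odinger equation with spatial white noise potential. arXiv:1612.02230.

\bibitem{EE} H. Englisch and R. Englisch. Hohenberg--Kohn theorem and non-$V$-representable densities. \emph{Physica A} 121 (1983).

\bibitem{Garrigue} L. Garrigue. Building Kohn--Sham potentials for ground and excited states. arXiv:2101.01127.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{GUZ} M. Gubinelli, B. Ugurcan and I. Zachhuber. Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions. arXiv:1807.06825.

\bibitem{HL} M. Hairer and C. Labb\'e. A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$. \emph{Electron. Commun. Probab.} 20 (2015).

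\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof. ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules. \emph{Phys. Rev. A} 16 (1977).

\bibitem{HK} P. Hohenberg and W. Kohn. Inhomogeneous electron gas. \emph{Phys. Rev.} 136 (1964), B864.

\bibitem{Hunter} G. Hunter. Conditional probability amplitudes in wave mechanics. \emph{Int. J. Quantum Chem.} 9 (1975).

\bibitem{KS} M. Karpukhin and D. Stern. Existence of harmonic maps and eigenvalue optimization in higher dimensions. arXiv:2207.13635.

\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

\bibitem{KohnSham} W. Kohn and L. J. Sham. Self-consistent equations including exchange and correlation effects. \emph{Phys. Rev.} 140 (1965), A1133.

\bibitem{KETH} S. Kvaal, U. Ekstr\"om, A. M. Teale and T. Helgaker. Differentiable but exact formulation of density-functional theory. \emph{J. Chem. Phys.} 140 (2014), 18A518.

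\bibitem{Lam1} P. E. Lammert. Well-behaved coarse-grained model of density-functional theory. \emph{Phys. Rev. A} 82 (2010).

\bibitem{Lam2} P. E. Lammert. In search of the Hohenberg--Kohn theorem. \emph{J. Math. Phys.} 59 (2018).

\bibitem{Levy} M. Levy. Electron densities in search of Hamiltonians. \emph{Phys. Rev. A} 26 (1982).

\bibitem{LPS} M. Levy, J. P. Perdew and V. Sahni. Exact differential equation for the density and ionization energy of a many-particle system. \emph{Phys. Rev. A} 30 (1984).

\bibitem{Lieb} E. H. Lieb. Density functionals for Coulomb systems. \emph{Int. J. Quantum Chem.} 24 (1983).

\bibitem{Local} Local well-posedness of Kohn--Sham inversion on closed manifolds. Preprint, arXiv:2612.46419.

\bibitem{MO} A. Mouzard and E. M. Ouhabaz. A simple construction of the Anderson operator via its quadratic form in dimensions two and three. arXiv:2309.02821.

\bibitem{Madow} W. G. Madow. On the theory of systematic sampling, II. \emph{Ann. Math. Statist.} 20 (1949).

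\bibitem{OpenAI} OpenAI. A Coulomb ground-state density without Kohn--Sham ensemble representation. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{SU} R. Schoen and K. Uhlenbeck. Regularity of minimizing harmonic maps into the sphere. \emph{Invent. Math.} 78 (1984).

\bibitem{Sutter} S. M. Sutter, M. Penz, M. Ruggenthaler, R. van Leeuwen and K. J. H. Giesbertz. Solution of the $v$-representability problem on a one-dimensional torus. arXiv:2312.07225.

\bibitem{Vin} D. Vinokurov. Maximizing higher eigenvalues in dimensions three and above. arXiv:2506.09328.

\end{thebibliography}
\end{document}
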